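\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}{Corollary}[introtheorem]
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\kk}{\Bbbk}
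\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}

\title{On the metric groups of Haagerup--Izumi centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gannon, Schopieray and Yadav proved that the modular data of the center of
a Haagerup--Izumi (HI) category for $\bZ/N$, $N$ odd, are governed by a
metric group $H$ of order $N^2+4$. We determine which groups occur: they
are exactly the abelian groups of this order that can be generated by two
elements. The restriction holds for every complex solution of the HI
equations, with no unitarity or Q-system hypothesis. To prove it, we show
that HI matrices are integral away from $N$, and we reduce the center
modulo a prime dividing $N^2+4$. We also determine the possible quadratic
forms, apart from one sign at each prime where $H$ is not cyclic.
\end{abstract}
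\maketitle
{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Let $G=\bZ/N$, with $N\geq3$ odd. A Haagerup--Izumi (HI) category for $G$
has $2N$ simple objects $\alpha_g$, $\alpha_g\rho$. The $\alpha_g$
multiply as in $G$, and
\[
 \alpha_g\rho\cong\rho\alpha_{-g},\qquad \rho^2\cong\one\oplus R,
 \qquad\text{where}\qquad R=\bigoplus_{g\in G}\alpha_g\rho .
\]
Each complex solution $A=(A_{g,h})$ of the HI equations of Izumi and
Evans--Gannon \cite{Iz01,EG17} gives such a category $\C(A)$. We refer to
the $\C(A)$ as the \emph{untwisted HI categories}. They exist for every
odd $N$ \cite{GSY,Hua}.

Put $\mu=N^2+4$, so that $\dim(\rho)=\frac12(N+\sigma\sqrt\mu)$ for a sign
$\sigma$. Part (2) of the main theorem of \cite{GSY} expresses the modular
data of the center of $\C(A)$ in terms of $G$ and a nondegenerate metric
group $(H,q)$, subject to
\begin{equation}\label{eq:gauss}
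 |H|=\mu,\qquad \sum_{h\in H}e^{2\pi iq(h)}=-\sigma\sqrt\mu .
\end{equation}
We call $(H,q)$ the \emph{metric group} of $\C(A)$. That theorem does not
say which metric groups arise. This is the question we study.

\subsection{The main theorem}

For a metric group $(H,q)$ and an integer $k$, put
\[
 \Theta_k=-\sum_{h\in H}e^{2\pi ikq(h)}\Big/\sum_{h\in H}e^{2\pi iq(h)} .
\]
If $|H|=\mu$ and $H$ has $p$-rank two, then $\Theta_p=\pm p$
(Lemma~\ref{lem:sign}).

\begin{introtheorem}[Metric groups of cyclic HI categories]\label{thm:main}
Let $N\geq3$ be odd.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textbf{Two generators.} The metric group of every untwisted HI
category for $\bZ/N$ satisfies
\[
 H\cong\bZ/f\times\bZ/(\mu/f)\qquad\text{for some $f\geq1$ with }f^2\mid\mu .
\]
\item \textbf{Realization.} Each of these groups occurs, for each sign
$\sigma$. More precisely, let $q$ be a nondegenerate quadratic form on
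$H=\bZ/f\times\bZ/(\mu/f)$ with $\Theta_p=-p$ for all primes $p\mid f$.
Then $(H,q)$ is the metric group of an untwisted HI category for $\bZ/N$,
whose sign $\sigma$ is given by \eqref{eq:gauss}.
\item \textbf{Integrality.} For every complex HI matrix $A$, the numbers
$NA_{g,h}$ are algebraic integers.
\end{enumerate}
\end{introtheorem}

Every power of $5$ divides $N^2+4$ for some odd $N$, so \eqref{eq:gauss}
alone gives no uniform bound on the number of generators. The smallest
group excluded by part (1) is $(\bZ/5)^3$ at $N=11$, which is among the
abstract possibilities tabulated in \cite[Appendix~F]{GSY}.

By \cite[Section~5.4]{GSY} and the formula of Ng and Schauenburg
\cite{NS}, the Frobenius--Schur indicators of $\rho$ are
$\nu_k(\rho)=\frac12(\Theta_k+|G[k]|)$, and $|\Theta_k|^2=|H[k]|$.
Part (1) therefore gives a bound that is independent of $N$.

\begin{introcorollary}[Uniform indicator bound]
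In every untwisted HI category for a cyclic group of odd order,
$|\nu_k(\rho)|\leq k$ for all $k\geq1$.
\end{introcorollary}

\subsection{Earlier work}

The shape of the modular data was conjectured by Evans and Gannon
\cite{EG11,EG17}. Besides proving the conjecture, \cite{GSY} lists the
metric groups of the categories of Q-system type for $N\leq43$. Evans
\cite{Ev} checked that this list is reproduced by linking forms on the
cokernels of $\Gamma+1$, for hyperbolic $\Gamma\in\mathrm{SL}_2(\bZ)$.
Radchenko and Wheeler \cite{RW1} attach a near-group category to each such
$\Gamma$, and Garoufalidis, Radchenko and Wheeler \cite{GRW} compute its
center when the trace is odd. We deduce part (2) from these results by
de-equivariantization, following Izumi \cite[Section~12]{Iz17}.

In those constructions $H$ has two generators because it comes from a
$2\times2$ matrix. An arbitrary solution of the HI equations is not known
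to come from such a matrix. Part (1), which is our main result, has to be
proved from the category alone.

Integrality at the prime $2$ is \cite[Theorem~8.7]{GSY}; see also
\cite{RW1}. For the explicit solutions of \cite{RW1}, the unit property
behind part (3) is proved in \cite{RW2}.

\subsection{Positive characteristic}

Let $p\mid\mu$. By part (3), $\C(A)$ has a semisimple reduction modulo $p$.
Its global dimension vanishes there, and the center behaves much like the
representation category of $\mathrm{SL}_2(2^n)$ in a characteristic
dividing $2^n+1$. In particular $\Ext^2(\one,\one)=0$. Using the braiding,
we deduce that a certain commutative corner of the integral tube algebra
is generated by one element. When $\mu$ is not a power of $p$, the
$S$-matrix turns a factor of this corner into the coordinate ring of a
finite flat group scheme whose generic fibre is the $p$-part of $H$. Both
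this group scheme and its dual have tangent spaces of dimension at most
one, and this bounds the $p$-rank by two.

\subsection{The remaining sign}

Theorem~\ref{thm:main} determines all the groups $H$, and all the forms
$q$ when $H$ is cyclic. It falls short of a full classification of the
modular data in one respect: we do not exclude $\Theta_p=+p$ at a prime
$p\mid f$. This value does not occur in the tables of \cite{GSY}, and we
expect that it never occurs. We also do not address whether the categories
in part (2) are of Q-system type.

\subsection{Organization}
Section~\ref{sec:data} recalls the facts we need from \cite{GSY}.
Section~\ref{sec:int} proves part (3), using a statement about tangles
whose analytic proof is in Appendix~\ref{app}. Sections~\ref{sec:modp}
and~\ref{sec:scheme} prove part (1), and Section~\ref{sec:real} proves
part (2).

\section{HI matrices and center data}\label{sec:data}

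Fix $\C=\C(A)$, and put
\[
 r=\sigma\sqrt\mu,\qquad d=\tfrac12(N+r),\qquad a=d^{-1},\qquad b^2=a .
\]
Then $d$ is an algebraic unit, $a(N+a)=1$ and $1+d^2=dr$. Every prime
dividing $\mu$ is $1$ modulo $4$ and does not divide $N$.

\subsection{The Leavitt presentation}

We use \cite[Section~2 and Appendix~B]{GSY}; the cube root of unity
allowed there equals $1$ by \cite[Theorem~2.4]{GSY}. The objects
$\alpha_g,\rho$ are endomorphisms of a Leavitt algebra, with
$\alpha_g\rho=\rho\alpha_{-g}$. Morphisms are intertwiners, and
$1_X\otimes x=X(x)$, $x\otimes1_X=x$. The generators $s:\one\to\rho^2$ and
$t_h:\alpha_h\rho\to\rho^2$ split $\rho^2$, with projections $s',t_h'$.
The automorphism $\alpha_u$ fixes $s,s'$ and adds $2u$ to the index of
$t_h$ and $t_h'$. The defining formulas for $\rho$ give
\begin{equation}\label{eq:leavitt}
\begin{aligned}
 t_j'\rho(s)&=bt_j,&\qquad s'\rho(t_j)&=bt_{-j}',\\
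 \rho(t_j')t_ls&=\delta_{j+l,0}\,s,&
 \rho(t_j')t_lt_n&=A_{n-l,\,j+l}\,t_{n-j-l}.
\end{aligned}
\end{equation}
Of the HI equations we use explicitly only
\begin{equation}\label{eq:HI}
 A_{g,0}=A_{0,g},\qquad \sum_{g\in G}A_{g,0}=-a .
\end{equation}

\subsection{The center}

The following data are from \cite[Section~5.1 and Theorem~5.1]{GSY}. The
simple objects of $Z(\C)$ are all self-dual. They are $0_\pm$, the objects
$\fa_{g,\chi}$ with $(g,\chi)\in G\times\widehat G$ nonzero and taken up to
sign, and the objects $\fd_h=\fd_{-h}$ with $0\neq h\in H$. Let $\beta$ be
the bicharacter $\beta(h,k)=e^{2\pi i(q(h+k)-q(h)-q(k))}$. Then
\begin{equation}\label{eq:S}
 S_{\fd_h,\fd_k}=-r^{-1}\bigl(\beta(h,k)+\beta(h,k)^{-1}\bigr).
\end{equation}
A loop labelled $Y$ around a simple object $Z$ acts by
$\lambda_Y(Z)=S_{Y,Z}/S_{0_+,Z}$. We extend $\lambda_Y$ linearly in $Y$ and
put $c_k=0_++0_--\fd_k$.
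\begin{center}
\begin{tabular}{llll}
\toprule
$Z$ & Underlying object & $\lambda_{0_++0_-}(Z)$ & $\lambda_{c_k}(Z)$\\
\midrule
$0_+$ & $\one$ & $dr$ & $2$\\
$0_-$ & $\one\oplus R$ & $ar$ & $2$\\
$\fa_{g,\chi}$ & $\alpha_g\oplus\alpha_{-g}\oplus R$ & $2$ & $2$\\
$\fd_h$ & $R$ & $0$ & $\beta(h,k)+\beta(h,k)^{-1}$\\
\bottomrule
\end{tabular}
\end{center}
Write $\Sigma$ for the sum of all simple objects, and set
$\fd_0=0_--0_+$ in the fusion ring. The fusion rules of
\cite[Section~5]{GSY} give
\begin{equation}\label{eq:fusion}
 \fd_h^2=\Sigma-0_--\fd_{2h},\qquad
 c_k\fd_h=\fd_{h+k}+\fd_{h-k}\qquad(h,k\neq0).
\end{equation}
Let $I:\C\to Z(\C)$ be the induction functor. The spaces
$\Hom(I(X),I(X'))$, for simple $X,X'$, make up the tube algebra. Each is a
sum of morphism spaces of $\C$, indexed by a simple object that wraps
around the tube.

\section{Integrality of HI matrices}\label{sec:int}

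We show that the Fourier coefficients of $A$ appear in the minimal
polynomial of a tangle operator in $Z(\C)$. Their integrality then follows
from the next statement, which is proved in Appendix~\ref{app}.

\begin{proposition}[Tangle eigenvalues]\label{prop:tangle}
In a modular fusion category over $\bC$, let $K\in\End(X)$ be the
evaluation of a framed tangle coloured by simple objects. For every object
$W$, the eigenvalues of $K$ on $\Hom(W,X)$ are algebraic integers.
\end{proposition}

\begin{theorem}[Unit Fourier coefficients]\label{thm:units}
For $0\neq k\in G$ and $\chi\in\widehat G$, the number
$X_k(\chi)=\sum_uA_{u,k}\chi(u)$ is an algebraic unit.
\end{theorem}

\begin{proof}
Fix $g\neq0$ and $\eta\in\widehat G$, and put
$E_\pm=X_{\pm2g}(\eta^{\mp1})$. It suffices to show that $E_+$ is a unit.
Only invertible objects can wrap around the tube in $\End(I(\alpha_g))$,
so this algebra is $\bC[G]$. Hence there is a simple central object
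$Z=\alpha_g\oplus\alpha_{-g}\oplus R$ whose half-braiding
$e(X):Z\otimes X\to X\otimes Z$ has $e(\alpha_t)=\eta(t)$ on the summand
$\alpha_g$.

\smallskip\noindent\emph{The half-braiding.}
Index the summands $\alpha_{\pm g}$ and $\alpha_u\rho$ of $Z$ by $\pm$ and
$u$. The map $e(\alpha_t)$ acts on the summands $\pm$ by characters
$\eta_\pm(t)$, with $\eta_+=\eta$. It sends the summand $u$ to the summand
$u-2t$, and we rescale these summands so that all coefficients are $1$.
The block $e_{m,n}\in\Hom(n\rho,\rho m)$ of $e(\rho)$ has the form
\[
 e_{\pm,\pm}=0,\qquad e_{\mp,\pm}=z_\pm,\qquad
 e_{u,\pm}=x_u^\pm\,t_{\pm g-u},\qquad
 e_{\pm,u}=y_u^\pm\,t'_{u\mp g},
\]
with scalars $z_\pm,x_u^\pm,y_u^\pm$. Expand the identity
$e(\alpha_t\rho)=e(\rho\alpha_{-t})$ using $e(XY)=X(e(Y))e(X)$. This gives
\begin{equation}\label{eq:equiv}
 x^\pm_{u-2t}=\eta_\pm(t)x^\pm_u,\qquad
 y^\pm_{u-2t}=\eta_\pm(t)^{-1}y^\pm_u,\qquad
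 z_+\eta_+(t)=z_+\eta_-(t)^{-1}.
\end{equation}
In particular, $x_u^+y_u^+$ and $x_u^-y_u^-$ do not depend on $u$.
Naturality with respect to $s$ and $t_0$ reads
\[
 \sum_l\rho(e_{m,l})e_{l,n}\,n(s)=\delta_{m,n}s,\qquad
 \sum_l\rho(e_{m,l})e_{l,n}\,n(t_0)=t_0e_{m,n}.
\]
For $m=n=\pm$, equations \eqref{eq:leavitt} and \eqref{eq:HI} turn these
into
\[
 z_+z_-+Nx_0^\pm y_0^\pm=1,\qquad z_+z_--ax_0^\pm y_0^\pm=0 .
\]
Thus $x_0^\pm y_0^\pm=a$ and $z_+z_-=a^2$, and \eqref{eq:equiv} gives
$\eta_-=\eta^{-1}$. For $(m,n)=(\mp,\pm)$, the second naturality equation
is $\sum_ux_u^\pm y_u^\mp A_{u\pm g,\pm2g}=z_\pm$. Since
$x_u^\pm y_u^\mp=\eta(\mp u)x_0^\pm y_0^\mp$, this says
\begin{equation}\label{eq:E}
 \eta(g)\,x_0^\pm y_0^\mp E_\pm=z_\pm .
\end{equation}
Multiplying the two cases gives $E_+E_-=\eta(-2g)$.

\smallskip\noindent\emph{Two commuting operators.}
For $k=\pm2g$, put
\[
 V_k=\Hom_\C(\alpha_k\otimes Z,Z)
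 \cong\Hom_{Z(\C)}(I(\alpha_k),Z\otimes Z^*).
\]
Define $L:V_k\to V_{-k}$ by surrounding a morphism with a $\rho$-loop:
\[
 Lv=(s'\otimes1)(1_\rho\otimes e(\rho))(1_\rho\otimes v\otimes1_\rho)
    (1\otimes e(\rho)\otimes1_\rho)(1\otimes1\otimes s).
\]
Here we use $\alpha_{-k}\rho=\rho\alpha_k$. The operator $L$ is
precomposition with an element of the tube algebra. In $L^2$ the wrapping
object is $\rho^2=\one\oplus R$, and only $\one$ contributes because
$k\neq0$. Hence $L^2$ is a scalar.

Define $K:V_k\to V_k$ by closing the strand that carries $v$ into a loop
around a second copy of $Z$:
\[
 Kv=(\mathrm{ev}\otimes1)(1_{Z^*}\otimes e(Z)^2)
    (1_{Z^*}\otimes v\otimes1)
    (e_{Z^*}(\alpha_k)^{-1}\otimes1\otimes1)
    (1\otimes\mathrm{coev}\otimes1).
\]
The maps $\mathrm{coev}$ and $\mathrm{ev}$ are the spherical ones for
$Z^*\otimes Z$. By naturality of half-braidings, $v$ slides along the
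$\alpha_k$-line, under the closing arc, to the boundary of the diagram.
Thus $K$ is postcomposition with a tangle in $\End(Z\otimes Z^*)$, which
does not depend on $k$. In particular, $KL=LK$.

\smallskip\noindent\emph{The minimal polynomial.}
Let $v_\pm\in V_{\pm2g}$ have block $1$ from the summand $\mp$ to the
summand $\pm$, and no other blocks. Let $w_\pm\in V_{\pm2g}$ have blocks
$\eta(\pm u)$ from $u$ to $u\pm2g$, and no other blocks. The $(m,n)$-block
of $Lv_+$ is $s'\rho(e_{m,+})\,\alpha_{-2g}\bigl(e_{-,n}\,n(s)\bigr)$. By
\eqref{eq:leavitt}, it equals $z_+^2$ for $(m,n)=(-,+)$, equals
$ax^+_{u-2g}y^-_u$ for $(m,n)=(u-2g,u)$, and is zero otherwise. The
calculation for $v_-$ is symmetric. With \eqref{eq:equiv} and
\eqref{eq:E}, we obtain
\[
 Lv_\pm=z_\pm^2v_\mp+az_\pm E_\pm^{-1}w_\mp .
\]
In $Kv_\pm$, the loop enters the double braiding in the summand $\pm$ and
leaves it in the summand $\mp$. It can change summand only at the first
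crossing, where it passes over. The block there is zero against
$\alpha_g$ and $\alpha_{-g}$, and is $z_\pm\eta(\pm u)$ against
$\alpha_u\rho$. The second crossing is $e(\alpha_{\mp g})$. Therefore
\[
 Kv_\pm=\zeta_\pm z_\pm w_\pm ,
\]
where $\zeta_\pm$ is a root of unity coming from $e_{Z^*}(\alpha_k)^{-1}$.
Since $z_+z_-=a^2$, it follows that
\[
 Lv_\pm=z_\pm^2\bigl(1+(a\zeta_\mp E_\pm)^{-1}K\bigr)v_\mp .
\]
Apply $L$ twice to $v_+$. As $L^2$ is a scalar and $L$ commutes with $K$,
\[
 \bigl(K^2+a(\zeta_-E_++\zeta_+E_-)K+c\bigr)v_+=0
 \qquad\text{for some }c\in\bC .
\]
The vectors $v_+$ and $Kv_+$ are independent, so both roots of this
quadratic are eigenvalues of $K$. By Proposition~\ref{prop:tangle}, the sum
$\zeta_-E_++\zeta_+E_-$ is an algebraic integer. The product of its two
terms is a root of unity. Hence both terms are units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
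Fourier inversion shows that $NA_{g,h}$ is integral for $h\neq0$. The case
$h=0$ follows from \eqref{eq:HI}.
\end{proof}

\section{The center in characteristic \texorpdfstring{$p$}{p}}\label{sec:modp}

Fix a prime $p\mid\mu$ and a place of $\overline{\mathbb Q}$ above $p$.
Let $F$ be a finite extension of the completed maximal unramified extension
of $\mathbb Q_p$. We take it large enough to contain $b$, the entries of
$A$ and the $N\mu$-th roots of unity, and to split the center. Let $\cO$ be
its valuation ring, $\kk$ its residue field, and $\operatorname{val}$ its
valuation with $\operatorname{val}(p)=1$. A bar denotes reduction to $\kk$.

\subsection{The integral center}

By Theorem~\ref{thm:main}(3), the entries of $A$ lie in $\cO$. As in the
proof of \cite[Proposition~8.8]{GSY}, the intertwiners with coefficients in
$\cO$ form a spherical category $\C_\cO$ with fibres $\C(A)$ and
$\C(\bar A)$. Its objects are direct sums of the $\alpha_g$ and
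$\alpha_g\rho$. Let $\cZ_\cO$ and $\cZ_\kk$ be the centers of $\C_\cO$ and
$\C(\bar A)$. The second is a finite braided tensor category.

The usual formulas for $I$ and its adjunctions \cite[Section~2]{KB}
involve only dual bases and the units $d^{\pm1/2}$. Thus $I$ is defined
over $\cO$, commutes with base change, and is both left and right adjoint
to the forgetful functor. Consequently $I(X)^*\cong I(X^*)$, and the
reduction of $I(X)$ is projective. Conjugation by $\alpha_{g/2}$ gives
$I(\alpha_g\rho)\cong I(\rho)$. Hence every central object contains all the
$\alpha_g\rho$ with the same multiplicity.

Every simple central object over $F$ embeds in some $I(X)$, so it has a
lattice in $\cZ_\cO$. The loop operators $\lambda_Y$ are therefore central
elements of the integral tube algebra. They generate a finite
$\cO$-algebra of functions on the simple objects. Since $\cO$ is complete,
this algebra contains the indicator function of each class of simple
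objects on which all the $\lambda_Y$ have the same reduction. Write
$H=H_p\oplus H'$, where $H_p$ is the $p$-primary part. The table in
Section~\ref{sec:data} and independence of characters give central
idempotents
\[
 \epsilon\ \text{ supported on }\{0_\pm\}\cup\{\fd_h:h\neq0\},\qquad
 \epsilon_y\ \text{ supported on }\{\fd_h:h\in y+H_p\}\quad(0\neq y\in H').
\]
Put
\[
 P=\epsilon I(\one),\qquad Q=\epsilon I(\rho),\qquad B=\End(Q).
\]
Over $F$ we have $P=0_+\oplus0_-$ and
$Q=0_-\oplus\bigoplus_{\pm h\neq0}\fd_h$, while $\epsilon I(\alpha_g)=0$
for $g\neq0$. Thus $\bar P\oplus\bar Q$ is a projective generator of
$\epsilon\cZ_\kk$.

The ring $B$ is commutative. We regard it as an order in the algebra of
even functions $H\to F$, where the point $0$ stands for $0_-$. The
coefficient of the identity in the tube basis is the functional
\begin{equation}\label{eq:trace}
 \mathrm t(\varphi)=\frac{\varphi(0)}{Nr}
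   +\frac1{dr}\sum_{\pm h\neq0}\varphi(h),
\end{equation}
where each pair $\pm h$ is counted once; see the proof of
\cite[Proposition~5.7]{GSY}. In the tube basis,
$\mathrm t(\varphi\psi)$ is the trace pairing on morphism spaces of
$\C_\cO$, up to powers of $d$. So $B$ is self-dual for this pairing.

Let $\cS\subset\epsilon\cZ_\kk$ be the Serre subcategory of objects $X$
with $\Hom(\bar P,X)=0$. These are the objects whose underlying object is a
multiple of $R$.

\begin{lemma}\label{lem:serre}
The category $\cS$ is equivalent to the category of finite
$\bar B/J$-modules, for an ideal $J$ with $\dim_\kk J\leq1$. The resulting
action of $\varphi\in B$ on objects $X\in\cS$ satisfies
$\varphi_{X^*}=(\varphi_X)^*$.
\end{lemma}

\begin{proof}
The equivalence is $\Hom(\bar Q,-)$, and $J$ is spanned by the maps that
factor through $\bar P$. Both $\Hom(P,Q)$ and $\Hom(Q,P)$ have rank one, so
$\dim J\leq1$.

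The endomorphism $\varphi_X$ is characterized by $\varphi_Xu=u\varphi$ for
all $u:\bar Q\to X$. For $w:X\to\bar Q$, commutativity of $\bar B$ gives
$w\varphi_Xu=wu\varphi=\varphi wu$ for all $u$. Hence
$w\varphi_X=\varphi w$, and so $(\varphi_X)^*w^*=w^*\varphi^*$. Under an
isomorphism $Q^*\cong Q$ we have $\varphi^*=\varphi$, because over $F$ the
object $Q$ is a multiplicity-free sum of self-dual simple objects. Thus
$(\varphi_X)^*$ has the property that characterizes $\varphi_{X^*}$.
\end{proof}

\subsection{Cohomology of the unit}

All $\Ext$ groups below are taken in $\cZ_\kk$.

\begin{lemma}\label{lem:ext}
We have $\Ext^2(\one,\one)=0$. If $M\in\cS$ and $\Ext^1(\one,M)=0$, then
$\Ext^2(\one,M)=0$.
\end{lemma}

\begin{proof}
We may assume that $\one$ is not projective. A half-braiding on a multiple
of $\one$ is trivial, since every $\alpha_g\rho$ occurs in $\rho^2$. So
$\one$ is the only simple object of $\epsilon\cZ_\kk$ that does not contain
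$\rho$.

By the two adjunctions, $\one$ is a subobject and a quotient of $\bar P$.
It is not a summand, so it is a composition factor at least twice. The
underlying object of $\bar P$ is $\one\oplus\one\oplus R$. Thus there is
one further composition factor $\pi_0$, and it lies in $\cS$. Since
$\Hom(\pi_0,\bar P)=0$, the kernel $\Omega$ of $\bar P\to\one$ is a
nonsplit extension
\[
 0\longrightarrow\one\longrightarrow\Omega\longrightarrow\pi_0
 \longrightarrow0 .
\]

Let $Q_0$ be the projective cover of $\pi_0$, so that $Q_0$ maps onto
$\Omega$. The projective cover of every simple object of
$\epsilon\cZ_\kk$ containing $\rho$ is a summand of $\bar Q$. As
$\End(\bar Q)$ is commutative, there are no nonzero maps between distinct
indecomposable summands. Hence the composition factors of $Q_0$ are $\pi_0$
and $\one$. The underlying object of $\bar Q$ contains $\one$ only once.
Therefore all composition factors of $\Omega'=\ker(Q_0\to\Omega)$ are
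$\pi_0$. For any $X$, the group $\Ext^2(\one,X)$ is a quotient of
$\Hom(\Omega',X)$. It vanishes if $X$ has no subobject $\pi_0$.

This applies to $X=\one$. For $M\in\cS$ we have
$\Ext^1(\one,M)=\Hom(\Omega,M)\supseteq\Hom(\pi_0,M)$, so it also applies
to $X=M$ when $\Ext^1(\one,M)=0$.
\end{proof}

\subsection{Tangent spaces}

\begin{theorem}[Monogenic corner]\label{thm:mono}
Every local factor of $\bar B$ is generated by one element.
\end{theorem}

\begin{proof}
A local factor $(B_0,\mathfrak m)$ corresponds to a class of points of
$H/\{\pm1\}$ at which all functions in $B$ have the same reduction. If this
class is $\{0\}$, then $B_0=\kk$. Otherwise it contains some $h\neq0$. Let
$\pi\in\cS$ be the reduction of a lattice in $\fd_h$. It is the simple
object corresponding to $\mathfrak m$. It is self-dual by
Lemma~\ref{lem:serre}, and its dimension $Nd$ is nonzero in $\kk$. We show
that $\dim\Ext^1(\pi,\pi)\leq1$.

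\smallskip\noindent\emph{Extensions are self-dual.}
Identify $\pi^*$ with $\pi$, and let $\kappa:\one\to\pi\otimes\pi$ be the
coevaluation. For $x\in\Ext^n(\pi,\pi)$, put $x_1=x\otimes1$ and
$x_2=1\otimes x$. The map $x\mapsto x_1\kappa$ is an isomorphism onto
$\Ext^n(\one,\pi\otimes\pi)$.

Let $x\in\Ext^1(\pi,\pi)$ be the class of an extension $E$. It is
determined by the derivation of $B$ that describes the action on $E$. By
Lemma~\ref{lem:serre}, the dual extension $E^*$ gives the same derivation,
so it also has class $x$. The subobject
$E\otimes\pi+\pi\otimes E^*$ of $E\otimes E^*$ is an extension of
$(\pi\otimes\pi)^{\oplus2}$ by $\pi\otimes\pi$, with class $(x_1,x_2)$. The
coevaluation of $E$ lands in this subobject and lifts $(\kappa,\kappa)$.
Hence
\begin{equation}\label{eq:selfdual}
 x_2\kappa=-x_1\kappa\qquad\bigl(x\in\Ext^1(\pi,\pi)\bigr).
\end{equation}

\smallskip\noindent\emph{The braiding.}
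The space $\Hom(\one,\pi\otimes\pi)$ is spanned by $\kappa$. We can
therefore rescale the braiding of $\pi\otimes\pi$ to an automorphism $\tau$
with $\tau\kappa=\kappa$. Naturality gives $\tau x_1=x_2\tau$. Let
$x,y\in\Ext^1(\pi,\pi)$. By \eqref{eq:selfdual} and the sign rule
$x_2y_1=-y_1x_2$,
\[
 \tau x_1\kappa=-x_1\kappa,\qquad
 \tau x_1y_1\kappa=x_2y_2\kappa=-x_2y_1\kappa=y_1x_2\kappa=-y_1x_1\kappa .
\]
Thus $\tau$ acts by $-1$ on $\Ext^1(\one,\pi\otimes\pi)$, and it fixes
$(xy-yx)_1\kappa$.

Let $W$ be the generalized $1$-eigenspace of $\tau$ in
$\epsilon(\pi\otimes\pi)$. It is a direct summand, and $\Ext^n(\one,W)$ is
the generalized $1$-eigenspace in $\Ext^n(\one,\pi\otimes\pi)$. Since $p$
is odd, $\Ext^1(\one,W)=0$. Since $\dim\pi\neq0$, the map $\kappa$ splits,
so $W=\one\oplus M$. By \eqref{eq:fusion}, $\fd_h^2$ contains $0_+$ once
and does not contain $0_-$. Hence the underlying object of
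$\epsilon(\pi\otimes\pi)$ contains $\one$ exactly once, and $M\in\cS$.
Lemma~\ref{lem:ext} now gives $\Ext^2(\one,W)=0$. We conclude that
\begin{equation}\label{eq:commute}
 xy=yx\quad\text{in }\Ext^2(\pi,\pi).
\end{equation}

\smallskip\noindent\emph{Conclusion.}
The $\Ext^2$ groups of a Serre subcategory inject into those of the ambient
category. So \eqref{eq:commute} also holds over the commutative algebra
$\bar B/J$. In its bar complex, $xy-yx$ is represented by the antisymmetric
cochain $x(\varphi)y(\psi)-y(\varphi)x(\psi)$, whereas every coboundary is
symmetric. The cochain therefore vanishes, and $x,y$ are linearly
dependent. Thus $\mathfrak m/(\mathfrak m^2+JB_0)$ has dimension at most
one.

Since $B$ is self-dual, $B_0$ is a local Frobenius algebra. Its socle is
one-dimensional and lies in every nonzero ideal. If $\mathfrak m^2\neq0$,
then $JB_0\subseteq\mathfrak m^2$, because $\dim J\leq1$. If
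$\mathfrak m^2=0$, then $\mathfrak m$ lies in the socle. In both cases
$\dim\mathfrak m/\mathfrak m^2\leq1$.
\end{proof}

\section{The group scheme and the rank bound}\label{sec:scheme}

We keep the notation of Section~\ref{sec:modp}, and assume first that
$H'\neq0$. For $0\neq y\in H'$, regard $B_y=\epsilon_yB$ as an algebra of
functions on $H_p$, by $x\mapsto\varphi(y+x)$. By \eqref{eq:trace}, it is
self-dual for the pairing $r^{-1}\sum_x\varphi(x)\psi(x)$. Put
\[
 (\mathcal F\varphi)(x)=r^{-1}\sum_{x'\in H_p}\beta(x,x')\varphi(x').
\]

\subsection{Fourier invariance}

\begin{lemma}\label{lem:fourier}
The algebra $\Lambda=B_y$ does not depend on $y$. It is stable under
$x\mapsto-x$, and $\mathcal F\Lambda=\Lambda$.
\end{lemma}

\begin{proof}
For a simple $X\in\C$, an element of $\End(I(X))$ has a trace on each space
$\Hom_\C(X,Z)$. This gives a function of the simple central object $Z$. Let
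$\mathcal L$ be the $\cO$-span of the functions obtained from integral tube
elements. It is stable under multiplication by the $\lambda_Y$, and
$\epsilon_y\mathcal L=B_y$.

A tube element is a graph on the torus, and these trace functions identify
the skein space of the torus with the space of functions of $Z$. Under this
identification, a quarter turn of the torus acts by the $S$-matrix
\cite{Iz00,Ki}. A quarter turn takes integral graphs to integral graphs.
Hence $S\mathcal L=\mathcal L$. By Verlinde's formula, $\mathcal L$ is also
stable under the fusion matrices.

Let $y\neq y'$ be nonzero elements of $H'$, and let $\varphi\in B_y$. By
\eqref{eq:fusion},
\[
 c_{y'-y}\sum_x\varphi(x)\fd_{y+x}
 =\sum_x\varphi(x)\fd_{y'+x}+\sum_x\varphi(x)\fd_{2y-y'+x}.
\]
Since $2y-y'\neq\pm y'$, applying $\epsilon_{y'}$ shows that
$\varphi\in B_{y'}$. So all the $B_y$ are equal. The equality $B_y=B_{-y}$
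is stability under $x\mapsto-x$.

Choose $y,y'\in H'$ with $\zeta=\beta(y,y')\neq1$. Apply $\epsilon_{y'}S$
to $\varphi\in B_y$. By \eqref{eq:S}, the function
$\zeta\,\mathcal F\varphi(x)+\zeta^{-1}\mathcal F\varphi(-x)$ lies in
$\Lambda$, and so does its image under $x\mapsto-x$. The order of $\zeta$
is odd and prime to $p$, so $\zeta^2-\zeta^{-2}$ is a unit. Hence
$\mathcal F\varphi\in\Lambda$. Equality holds because
$\mathcal F^2\varphi(x)=|H'|^{-1}\varphi(-x)$.
\end{proof}

\begin{proposition}[The group scheme]\label{prop:scheme}
Suppose $H'\neq0$. Then $\mathcal H=\Spec\Lambda$ is a finite flat
commutative group scheme over $\cO$ with generic fibre $H_p$. The special
fibres of $\mathcal H$ and of its Cartier dual $\mathcal H^D$ have tangent
spaces of dimension at most one.
\end{proposition}

\begin{proof}
By self-duality, the lattice dual to $\Lambda$ in the group algebra
$F[H_p]$ is
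\[
 \Lambda^\vee=\Bigl\{r^{-1}\sum_x\varphi(x)[x]:\varphi\in\Lambda\Bigr\}.
\]
The algebra isomorphism $[x]\mapsto\beta(-,x)$ carries it onto
$\mathcal F\Lambda=\Lambda$. So $\Lambda^\vee$ is a unital subalgebra
isomorphic to $\Lambda$. Dually, $\Lambda$ is stable under the coproduct.
It is stable under the antipode by Lemma~\ref{lem:fourier}. Thus $\Lambda$
is a Hopf order, and $\mathcal H^D=\Spec\Lambda^\vee$. The last assertion
follows from Theorem~\ref{thm:mono}.
\end{proof}

\subsection{Proof of the rank bound}

For a finite flat commutative group scheme $\mathcal K$ of order $p^n$ over
$\cO$, write its cotangent module at the identity as
$\omega_{\mathcal K}=\bigoplus_i\cO/(b_i)$, and put
$\deg\mathcal K=\sum_i\operatorname{val}(b_i)$. We use the identity
\cite[Section~3]{Fa}
\begin{equation}\label{eq:degree}
 \deg\mathcal K+\deg\mathcal K^D=n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
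We must show that $|H[p]|\leq p^2$ for every $p\mid\mu$.

\smallskip\noindent\emph{The case $H'\neq0$.}
Let $\mathcal K\subseteq\mathcal H$ be the schematic closure of $H[p]$. It
is a finite flat subgroup killed by $p$, and its dual is a quotient of
$\mathcal H^D$ killed by $p$. Over $\kk$, passing to a subgroup does not
increase the dimension of the tangent space. Neither does passing to a
quotient. Indeed, if this dimension is $m$, then the kernel of Frobenius
has order $p^m$, hence so does its cokernel, and cokernels preserve
surjections. By Proposition~\ref{prop:scheme}, both $\omega_{\mathcal K}$
and $\omega_{\mathcal K^D}$ are cyclic. They are killed by $p$, so both
degrees are at most one. Equation \eqref{eq:degree} gives
$|H[p]|\leq p^2$.

\smallskip\noindent\emph{The case $H'=0$.}
Here $N^2+4=p^n$, and we may assume $n\geq3$. By a theorem of Nagell
\cite{Na}, the only positive solutions of $x^2+4=y^n$ with $n\geq3$ have
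$x=2$ or $x=11$. So $N=11$, and it remains to exclude $H\cong(\bZ/5)^3$.

Suppose $H$ is this group. Since $\kk$ is infinite,
Theorem~\ref{thm:mono} and Nakayama's lemma give $B=\cO[\xi]$ for one
function $\xi$. Let $U$ be a set of nonzero points of $H/\{\pm1\}$. The
functions in $B$ that vanish on $U$ are the multiples of
$\prod_{h\in U}(\xi-\xi(h))$. The least valuation of such a function at $0$
is therefore
\[
 \nu(U)=\sum_{h\in U}\operatorname{val}\bigl(\xi(0)-\xi(h)\bigr).
\]
If $U$ consists of all nonzero points, then \eqref{eq:trace} and
self-duality give $\nu(U)=\operatorname{val}(Nr)=3/2$. For $k\neq0$, the
function $1+\lambda_{c_k}+\lambda_{c_{2k}}\in B$ takes the value $5$ at $0$
and vanishes on $U_k=\{\pm h:\beta(h,k)\neq1\}$. Hence $\nu(U_k)\leq1$.
Every nonzero point lies in $U_k$ for $100$ of the $124$ choices of $k$.
Summing over $k$ gives $100\cdot\frac32\leq124$, which is false.
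\end{proof}

\section{Realization of the metric groups}\label{sec:real}

\subsection{Forms up to scaling}

By \cite[Remark~5.8]{GSY}, the Galois conjugates of a category with metric
group $(H,q)$ realize $(H,vq)$ for every $v\in(\bZ/\mu)^\times$. We first
describe these orbits.

\begin{lemma}\label{lem:sign}
Let $H=\bZ/f\times\bZ/(\mu/f)$, with $f^2\mid\mu$. For a nondegenerate form
on $H$ and a prime $p\mid f$, we have $\Theta_p=\pm p$. These signs
determine the form up to isometry and multiplication by a unit. They are
all negative for the discriminant form of an even lattice of rank two and
determinant $-\mu$.
\end{lemma}

\begin{proof}
We may work one prime at a time. On a cyclic primary part, all
nondegenerate forms are unit multiples of one another. For $p\mid f$, the
form on $H_p$ is $u_1x_1^2/p^{a_1}+u_2x_2^2/p^{a_2}$, with $a_1,a_2\geq1$
and units $u_i$. Its class up to scaling is determined by the Legendre
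symbol $(u_1u_2/p)$. Put $\mu'=\mu/p^{a_1+a_2}$. Since $p\equiv1\pmod4$,
the Gauss sum of $ux^2/p^n$ is $(u/p)^np^{n/2}$. Multiplying the form by
$p$ multiplies this sum by $(u/p)\sqrt p$. It multiplies the Gauss sum of
$H'$ by $(p/\mu')=(\mu'/p)$. Thus
\[
 \Theta_p=-p\left(\frac{u_1u_2\mu'}p\right).
\]
For a discriminant form, diagonalize the lattice over $\bZ_p$. Its
determinant shows that $u_1u_2$ is $-\mu'$ times a square, so
$\Theta_p=-p$.
\end{proof}

\subsection{The near-group input}

Let $\Gamma\in\mathrm{SL}_2(\bZ)$ have odd trace $n+2>2$ and positive lower
left entry. With row vectors and $u\wedge v=u_1v_2-u_2v_1$, put
\[
 G_\Gamma=\bZ^2/\bZ^2(\Gamma-1),\qquad
 \langle u;v\rangle_\Gamma=\exp\bigl(2\pi i\,(u\Gamma-u)\wedge v/n\bigr).
\]
We use the following results.
\begin{enumerate}[label=(N\arabic*)]
\item There is a fusion category $\cN_\Gamma$ with invertible group
$G_\Gamma$ and one further simple object $\varrho$, where
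$\varrho^2=\bigoplus_gg\oplus n\varrho$ \cite{RW1}. Its invertible objects
lift to the center, with quadratic form
$\langle g;g\rangle_\Gamma^{\pm1}$ \cite[Section~6]{Iz01}, \cite{GRW}. The
sign of the exponent plays no role.
\item Let $\varpi:G_{\Gamma^2}\to G_\Gamma$ be the projection. Each pair
$\pm j\neq0$ in $\ker\varpi$ labels a simple central object with underlying
object $\varrho$, and
\[
 |S_{j,l}|=\bigl|\langle j;l\rangle_{\Gamma^2}
   +\langle j;l\rangle_{\Gamma^2}^{-1}\bigr|\big/\sqrt{n(n+4)} .
\]
This is a special case of the formula in \cite[Section~1.4]{GRW}.
\item After a suitable Galois conjugation, the finite quantum dilogarithm
defining $\cN_\Gamma$ has modulus one away from $0$ \cite{RW2}; see
\cite[Section~1.2]{GRW}. It then satisfies Izumi's $C^*$ equations
\cite{Iz01}, so this conjugate of $\cN_\Gamma$ is unitary.
\end{enumerate}

\subsection{De-equivariantization}

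\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Put
\[
 \gamma=\begin{pmatrix}(N+f)/2&(\mu/f-f)/4\\ f&(N-f)/2\end{pmatrix},
 \qquad \Gamma=\gamma^2=N\gamma+1,\qquad \delta=2\gamma-N .
\]
Then $\det\gamma=-1$, $\delta^2=\mu$ and $\Gamma+1=\gamma\delta$. We have
$n=N^2$, $G_\Gamma=(\bZ/N)^2$ and
$\langle u;v\rangle_\Gamma=\exp(2\pi i\,u\gamma\wedge v/N)$. The
$\pm1$-eigenspaces $M_\pm$ of $\gamma$ modulo $N$ are cyclic of order $N$,
isotropic, and dual to each other.

\smallskip\noindent\emph{The fusion rules.}
Let $\C$ be the de-equivariantization of $\cN_\Gamma$ by the central
algebra $\bigoplus_{g\in M_+}g$. Its invertible objects $\alpha_g$ are
indexed by $M_-\cong G$, and their associator is trivial. Since $M_+$ is
cyclic, the other simple objects are the module structures on $\varrho$.
They have Frobenius--Perron dimension $\frac12(N+\sqrt\mu)$ and form a
torsor under $\widehat M_+$. Conjugation by $\alpha_g$ twists a module
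structure by the monodromy character of $g$. So $G$ acts simply
transitively on this torsor by conjugation.

Duality commutes with this action, so it is a translation of order at most
two. As $N$ is odd, every noninvertible simple object is self-dual. For one
of them, $\rho$, we get
$\alpha_g\rho\cong(\alpha_g\rho)^*\cong\rho\alpha_{-g}$. Conjugation by
$\alpha_g$ therefore sends $\rho$ to $\alpha_{2g}\rho$ and fixes $\rho^2$.
Hence $\rho^2=\one\oplus mR$, and the dimension gives $m=1$. Thus $\C$ has
HI fusion rules and trivial pointed associator.

By (N3), a Galois conjugate of $\C$ is unitary. A unitary category with
these properties, for a cyclic group, is given by an HI matrix
\cite[Sections~2--5]{Iz18}, \cite[Theorem~1]{EG17}. Conjugating back, we
have $\C\simeq\C(A)$ for some $A$. Let $(H,q)$ be its metric group.

\smallskip\noindent\emph{The metric group.}
The lifts in (N1) form a nondegenerate pointed subcategory $\mathcal P$ of
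$Z(\cN_\Gamma)$, in which $M_+$ is Lagrangian. The center $Z(\C)$ is the
de-equivariantization of the centralizer of $M_+$
\cite[Proposition~2.10]{ENO11}. Hence
$Z(\cN_\Gamma)\simeq\mathcal P\boxtimes Z(\C)$. By comparing dimensions,
the object labelled $j$ in (N2) is the product of an invertible object and
some $\fd_{\phi(j)}$. Put $\phi(0)=0$. Squaring the absolute values in (N2)
and \eqref{eq:S} gives
\[
 \langle j;l\rangle_{\Gamma^2}^2+\langle j;l\rangle_{\Gamma^2}^{-2}
 =\beta(\phi j,\phi l)^2+\beta(\phi j,\phi l)^{-2}
 \qquad(j,l\in\ker\varpi).
\]
We have $\ker\varpi=N\bZ^2/N\bZ^2\delta$. Since $\Gamma^2-1=N\Gamma\delta$
and $\Gamma\delta\equiv-\delta\pmod\mu$,
\[
 \langle Nu;Nv\rangle_{\Gamma^2}=\exp(-2\pi iN\,u\delta\wedge v/\mu).
\]
The form $u\delta\wedge v$ on $\bZ^2$ is symmetric and even. It has
determinant $-\mu$, and its entries have greatest common divisor $f$. So
$\ker\varpi\cong\bZ/f\times\bZ/(\mu/f)$, and its pairing is a unit multiple
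of the discriminant pairing of this lattice.

The functions
$l\mapsto\langle j;l\rangle^2_{\Gamma^2}+\langle j;l\rangle^{-2}_{\Gamma^2}$,
for $j$ up to sign, are linearly independent. They multiply by the
sum-and-difference rule, as do the corresponding functions on $H$. Both
groups have order $\mu$. Therefore $\phi$ is a bijection
$\ker\varpi/\{\pm1\}\to H/\{\pm1\}$ that respects the two-valued product
$\{j+l,j-l\}$. By \cite[Lemma~5.4]{GSY}, it lifts to a group isomorphism.
For each $j$, the characters $\langle j;-\rangle_{\Gamma^2}$ and
$\beta(\phi j,\phi-)$ then agree up to inversion. The sign is the same for
all $j$, since a group is not the union of two proper subgroups.

Thus $(H,q)$ is a unit multiple of the discriminant form. By
Lemma~\ref{lem:sign}, the Galois conjugates of $\C$ realize every form on
$H$ with $\Theta_p=-p$ for all $p\mid f$. Finally, $\mu\equiv5\pmod8$, so
replacing $q$ by $2q$ changes the sign of the Gauss sum. Both values of
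$\sigma$ therefore occur.
\end{proof}

\appendix

\section{Integrality of tangle eigenvalues}\label{app}

We prove Proposition~\ref{prop:tangle}. For quantum groups, integrality of
link invariants is classical; see \cite{Le}. For a general modular category
we use harmonic maps to buildings \cite{GS}. The principle that vanishing
of symmetric differentials forces integrality goes back to Katzarkov and
Zuo; see \cite{BKT}. An archimedean counterpart of
Lemma~\ref{lem:braid} is Godfroy's construction of Hodge structures on
conformal blocks \cite{Go}.

\subsection{Analytic facts}

Let $U$ be a smooth complex quasi-projective variety, and let $V$ be a
local system of rank $m$ on $U$ over a finite extension of $\mathbb Q_p$.
The semisimplification of $V$ admits an equivariant pluriharmonic map, of
logarithmic energy growth, to the extended building of $\mathrm{GL}_m$. The
$(1,0)$-parts of the differentials of its apartment coordinates form a
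multivalued logarithmic $1$-form $\{\omega_1,\ldots,\omega_m\}$. This form
does not depend on the choice of map and is compatible with pullback
\cite{BDDM,DM}. We use these results through the power sums
$s_k(V)=\sum_i\omega_i^k$, $k\geq1$, which have the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item $s_k(V)$ extends to a section of
$\operatorname{Sym}^k\Omega^1_{\overline U}(\log D)$ on a smooth
compactification $\overline U$ with simple normal crossing boundary $D$.
\item $s_k(g^*V)=g^*s_k(V)$ for every morphism $g$ of smooth
quasi-projective varieties.
\item $s_k(V\oplus V')=s_k(V)+s_k(V')$.
\item All the $\omega_i$ vanish if and only if the semisimplification of
$V$ has bounded monodromy.
\end{enumerate}
Property (H3) holds because the direct sum of norms embeds the product of
two buildings isometrically as a convex subset of the larger building.

\subsection{Braids}

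Let $\mathcal B$ be a modular fusion category. It is defined over a number
field \cite{ENO05}, and its twists and double braidings have finite order
\cite{Va}. For objects $X_1,\ldots,X_n$, the pure braid group acts on
\[
 V(X_1,\ldots,X_n)=\bigoplus_{W\text{ simple}}
   \Hom(W,X_1\otimes\cdots\otimes X_n).
\]
This gives a local system on the space of $n$ distinct ordered points of
$\bC$.

\begin{lemma}\label{lem:braid}
The eigenvalues of pure braids on $V(X_1,\ldots,X_n)$ are algebraic
integers.
\end{lemma}

\begin{proof}
Fix a finite place of the field of definition. By (H4), it suffices to show
that the forms $\omega_l$ vanish. We may assume $n\geq2$. Fix $k\geq1$, a
configuration $(z_1,\ldots,z_n)$ and an index $i$. Let
$\Phi(X_1,\ldots,X_n)$ be the value of $s_k(V)$ on $\partial/\partial z_i$
at this configuration. By (H3), $\Phi$ is a linear functional on the
algebra $(K_0(\mathcal B)\otimes\bC)^{\otimes n}$. We prove that $\Phi=0$.
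As $k$ is arbitrary, Newton's identities then give
$\omega_l(\partial/\partial z_i)=0$ for all $l$ and $i$, as required.

\smallskip\noindent\emph{Polynomial dependence on extra points.}
Add $m$ points $w_1,\ldots,w_m$, all labelled by an object $Y$. Let
$\Phi_m(w)$ be the corresponding value of $s_k$ on $\partial/\partial z_i$.
Keep the $z_j$ with $j\neq i$ fixed. The points $(z_i,w_1,\ldots,w_m)$ then
range over the complement of an essential hyperplane arrangement. On its
wonderful compactification \cite{DP}, the logarithmic cotangent bundle is
generated by the forms $d\log\ell$, where $\ell$ runs over the equations of
the hyperplanes. By (H1), (H2) and compactness,
\[
 |\Phi_m(w)|\leq C\Bigl(\sum_{j\neq i}|z_i-z_j|^{-1}
      +\sum_{l=1}^m|z_i-w_l|^{-1}\Bigr)^k .
\]
Fix $z_i$ again. By the theorems of Riemann and Liouville, $\Phi_m$ is a
polynomial of total degree at most $k$ in the variables
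$u_l=(z_i-w_l)^{-1}$.

\smallskip\noindent\emph{Collisions.}
We claim that setting $w_m=z_j$ in this polynomial, for $j\neq i$, gives
$\Phi_{m-1}$ with $X_j$ replaced by $X_j\otimes Y$. Let only $z_i$ and
$w_m$ vary, and substitute $w_m=z_j+x^e$, where $e$ is the order of the
double braiding of $X_j$ and $Y$. The pulled-back local system has trivial
monodromy around $x=0$. It therefore extends across this curve, away from
the other collisions. Along the curve, $z_i$ moves around the pair
$z_j,w_m$ as around a single point. So the restriction there is the local
system with label $X_j\otimes Y$. The differential $s_k$ of the extended
system is holomorphic, and (H2) gives the claim.

\smallskip\noindent\emph{Finite differences.}
Take $m=k+1$ and two indices $j,j'\neq i$. Set each $w_l$ equal to $z_j$ or
$z_{j'}$, and form the alternating sum over the $2^m$ choices. This sum is
zero, because every monomial of $\Phi_m$ omits one of the variables. Write
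$Y_j$ for the class of $Y$ in the $j$th tensor factor. By the collision
rule, $\Phi$ vanishes on the ideal generated by $(Y_j-Y_{j'})^{k+1}$. The
algebra $(K_0(\mathcal B)\otimes\bC)^{\otimes n}$ is commutative and
semisimple, so this ideal contains $Y_j-Y_{j'}$.

We may therefore move all labels other than $X_i$ to a single point without
changing $\Phi$. At most two points then have nontrivial labels, and the
monodromy is finite. By (H4), $\Phi=0$.
\end{proof}

\subsection{Tangles}

\begin{proof}[Proof of Proposition~\ref{prop:tangle}]
By Alexander's theorem, a coloured framed link is the closure of a coloured
braid, up to a change of framing. Its invariant is thus a root of unity
times a sum of braid traces, weighted by the dimensions of simple objects.
These dimensions are algebraic integers, and a power of the braid is pure.
By Lemma~\ref{lem:braid}, every link invariant is an algebraic integer.

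Apply this to the closure of $K^n$, encircled by a loop with simple label
$Y$. We find that
\[
 \sum_{W\text{ simple}}\dim(W)\,\lambda_Y(W)
   \Tr\bigl(K^n\mid\Hom(W,X)\bigr)
\]
is an algebraic integer for all $Y$ and $n$. The matrix of coefficients is
a nonzero multiple of $S$, so it is invertible. Hence, for each $W$, the
traces of the powers of $K$ on $\Hom(W,X)$ are algebraic numbers with a
common denominator. It follows that the eigenvalues are algebraic integers.
\end{proof}

\end{document}
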